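# Spin asymmetries of hadrons in jets at the electron ion collider: exact jet-radius dependence and the two-loop soft correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the polarized process $ep\to e+\text{jet}(h)+X$, differential in the transverse momentum of the jet and in that of the hadron relative to the standard jet axis. Its 32 leading-twist structure functions are known at next-to-leading logarithmic (NLL) accuracy, for narrow jets, with the soft radiation inside and outside the jet treated as independent. We remove these restrictions for jets defined in the Breit frame. To all orders, each structure function is built from a standard transverse momentum dependent parton distribution, a standard fragmentation function, and one soft factor $\Omega$. This factor is independent of spin, flavor, the hard scale and the jet radius. The entire radius dependence is a power fixed by the Collins-Soper kernel. We compute $\Omega$ at two loops, with a closed form for the part entering the 32 structure functions. This supplies the missing ingredient for N$^3$LL accuracy. The result also covers the out-of-plane momenta of narrow laboratory-frame jets. For the full laboratory-frame distribution, we identify a soft background to the Boer-Mulders asymmetry that is absent in the Breit frame.

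## 1 Introduction

Imaging the nucleon in three dimensions is a central goal of the Electron-Ion Collider (EIC) [1]. In momentum space this structure is described by transverse momentum dependent parton distribution functions (TMDPDFs). In semi-inclusive deep inelastic scattering (SIDIS) they appear together with fragmentation functions (TMDFFs), and both are evaluated at the same impact parameter [2, 3].

Jets offer a way to separate the two. The electron-jet imbalance probes the TMDPDF [4], and the momentum of a hadron relative to the jet axis probes the TMDFF [5, 6]. Kang, Lee, Shao and Zhao [7] combined these measurements for general polarizations and obtained 32 structure functions, each a product of a TMDPDF term and a TMDFF term. Their formulas have NLL accuracy. They assume a narrow jet, average the soft function over azimuth, and omit non-global logarithms [8]. They note that beyond one loop the soft function can correlate the two measurements.

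Related observables have since been refined. The one-loop azimuthal dependence of the imbalance [9] was extended to polarized beams in [10], and leading non-global logarithms were resummed for a fiducial imbalance in [11]. Neither study measures a hadron in the jet. Measurements relative to an event axis have been treated at NNLL [12]. With the winner-take-all axis, the transverse momentum of the jet is known at N$^3$LL [13, 14], but the hadron distribution around that axis is not a standard TMDFF [15]. To our knowledge, the doubly differential cross section of [7] has not been taken beyond NLL, and the correlation between its two transverse momenta has not been computed.

In this work we solve both problems for jets that respect the boost and rotation symmetries of the Breit frame. Let $\boldsymbol b$ and $\boldsymbol b'$ be conjugate to the transverse momenta of the jet and of the hadron within it. Our main result is

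$$
\tilde\sigma(\boldsymbol b,\boldsymbol b')=H(Q,\mu)\sum_q e_q^2\,
\mathcal B\Big[\tilde\Phi_q\Big(x,\boldsymbol b;\mu,\frac{4Q^2}{R^2}\Big),\tilde\Delta_q\Big(z,\boldsymbol b';\mu,\frac{Q^2R^2}{4}\Big)\Big]\,
\Omega(\boldsymbol b,\boldsymbol b'),
\tag{1.1}
$$

together with $\Omega$ through order $\alpha_s^2$. Here $\tilde\Phi$ and $\tilde\Delta$ are the standard polarized TMD correlators, $\mathcal B$ is their Born-level contraction, and $H$ is the SIDIS hard function. Eq. (1.1) holds at leading power to all orders. It involves no expansion in $R$ and no azimuthal average, and it includes the non-global terms.

The derivation builds on several earlier ideas. The jet measure comes from [16, 17]. That the radius acts as a rapidity scale was seen at one loop in [5, 7, 17]. Rapidity evolution with different measurements in two regions appears in jet broadening [18, 19] and in jet vetoes with a rapidity cut [20]. Isolating a non-global term from opposite-hemisphere emissions follows [21].

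Section 2 derives Eq. (1.1) and its consequences. Section 3 computes $\Omega$ at two loops. Section 4 returns to the laboratory-frame observables of [7], and section 5 concludes. The integrals are evaluated in two appendices.

## 2 Polarized hadron inside a Breit-frame jet

### 2.1 Theoretical framework

We consider one-photon exchange with massless quarks and the usual variables $x$, $y$, $Q^2$. In the Breit frame the proton moves along $+z$ and the struck quark along $-z$. With $p^\pm=p^0\pm p^z$, we assign to each particle

$$
z_i=\frac{p_i^-}{Q},\qquad \boldsymbol\vartheta_i=\frac{2\boldsymbol p_{i\perp}}{p_i^-}.
\tag{2.1}
$$

A massless particle of rapidity $y_i$ has $|\boldsymbol\vartheta_i|=2e^{y_i}$. Jets are clustered with four-momentum recombination and the distances

$$
d_{ij}=\min(z_i^{-2},z_j^{-2})\frac{|\boldsymbol\vartheta_i-\boldsymbol\vartheta_j|^2}{R^2},\qquad d_{iB}=z_i^{-2}.
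\tag{2.2}
$$

This is the anti-$k_T$ version of the Centauro algorithm [16].

For a hadron with $z=p_h^-/Q$ in a jet of momentum $p_J$, we measure

$$
\boldsymbol q_T=\frac{\boldsymbol p_{J\perp}}{z_J},\qquad \boldsymbol j_\perp=\boldsymbol p_{h\perp}-z\,\boldsymbol q_T .
\tag{2.3}
$$

Their azimuths $\phi_q$ and $\phi_h$, and those of the spins, are measured from the lepton plane. We define $\tilde\sigma$ by

$$
\frac{d\sigma}{dx\,dQ^2\,dz\,d^2\boldsymbol q_T\,d^2\boldsymbol j_\perp}
=\sigma_0\int\frac{d^2\boldsymbol b\,d^2\boldsymbol b'}{(2\pi)^4}\,
e^{i\boldsymbol b\cdot\boldsymbol q_T+i\boldsymbol b'\cdot\boldsymbol j_\perp/z}\,\tilde\sigma(\boldsymbol b,\boldsymbol b'),
\tag{2.4}
$$

where $\sigma_0=2\pi\alpha_{\rm em}^2[1+(1-y)^2]/Q^4$. Since $\boldsymbol q_T+\boldsymbol j_\perp/z=\boldsymbol p_{h\perp}/z$, the diagonal $\tilde\sigma(\boldsymbol b,\boldsymbol b)$ is exactly the SIDIS cross section. We work at fixed $z$ in the region

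$$
q_T\sim j_\perp/z\ll\min(QR/2,\;2Q/R).
\tag{2.5}
$$

Our starting point is the leading-power factorization of the DIS current into a hard coefficient, two collinear sectors and soft Wilson lines, with no separate Glauber contribution [2, 22]. This standard input also underlies [7, 12, 13], and we do not rederive it.

**The measurement.** A hard wide-angle parton outside the jet makes $q_T$ large, and one inside makes $j_\perp$ large. Accidental cancellations among several such partons are power suppressed. Hard corrections are therefore purely virtual, and only two Wilson lines occur. This would fail without the measurement of $\boldsymbol j_\perp$ [13].

Collinear particles have $|\boldsymbol\vartheta|\ll R$ or $|\boldsymbol\vartheta|\gg R$, so they do not resolve the jet boundary. At leading power, anti-$k_T$ clustering collects the soft particles within a rigid circle around the energetic core [23]. The boundary is thus $|\boldsymbol\vartheta|=R$, which corresponds to the rapidity

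$$
y_R=\ln(R/2).
$$

Let $\boldsymbol k_T$ be the transverse momentum of the incoming quark. Let $\boldsymbol k_\perp$ be that of the hadron relative to the total outgoing collinear momentum, and let $\boldsymbol\ell_{\rm in}$ and $\boldsymbol\ell_{\rm out}$ be the soft transverse momenta inside and outside the jet. Momentum conservation gives

$$
\boldsymbol q_T=\boldsymbol k_T-\boldsymbol\ell_{\rm out},\qquad \boldsymbol j_\perp=\boldsymbol k_\perp-z\,\boldsymbol\ell_{\rm in}.
$$

Consequently

$$
\tilde\sigma=H\sum_qe_q^2\,\mathcal B\big[\tilde\Phi_q^{\rm unsub}(x,\boldsymbol b),\tilde\Delta_q^{\rm unsub}(z,\boldsymbol b')\big]\,S(\boldsymbol b,\boldsymbol b'),
\tag{2.6}
$$

$$
S(\boldsymbol b,\boldsymbol b')=\frac1{N_c}\sum_X{\rm Tr}\,\big|\langle X|T[Y_-^\dagger Y_+]|0\rangle\big|^2\,
e^{i\boldsymbol b\cdot\boldsymbol\ell_{\rm out}+i\boldsymbol b'\cdot\boldsymbol\ell_{\rm in}}.
\tag{2.7}
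$$

The Wilson lines $Y_\pm$ follow the two quark directions. The contraction $\mathcal B[\Phi,\Delta]\propto L_{\mu\nu}{\rm Tr}[\Phi\gamma^\mu\Delta\gamma^\nu]$, with $L_{\mu\nu}$ the lepton tensor, is normalized so that its unpolarized term is $\tilde f_1\tilde D_1$. The collinear matrix elements, with their soft overlap removed, are those of SIDIS.

**Rapidity dependence.** We use the exponential regulator [24] with one parameter for each direction. Every soft particle is weighted by $\exp[-(e^{-y_+}k^++e^{y_-}k^-)/\nu]$, and $y_\pm\to\pm\infty$ at fixed $\nu$.

We need the following facts from SIDIS [2, 24, 25]. The standard soft function is

$$
\ln S(\boldsymbol b,\boldsymbol b)=K(b,\mu)(y_+-y_-)+s(\boldsymbol b,\boldsymbol b),
$$

where $K$ is the Collins-Soper kernel and $s$ does not depend on $y_\pm$. For any rapidity $y_n$, the standard TMDs are the regulator-independent combinations

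$$
\begin{aligned}
\tilde\Phi(\boldsymbol b;\mu,Q^2e^{-2y_n})&=\tilde\Phi^{\rm unsub}\,e^{K(b)(y_+-y_n)+s(\boldsymbol b,\boldsymbol b)/2},\\
\tilde\Delta(\boldsymbol b';\mu,Q^2e^{2y_n})&=\tilde\Delta^{\rm unsub}\,e^{K(b')(y_n-y_-)+s(\boldsymbol b',\boldsymbol b')/2}.
\end{aligned}
\tag{2.8}
$$

Every leading-twist quark TMD $\tilde F$ obeys

$$
\frac{\partial\ln\tilde F}{\partial\ln\sqrt\zeta}=K(b,\mu),\qquad
\frac{d\ln\tilde F}{d\ln\mu}=\gamma_F(\alpha_s)-\Gamma_{\rm cusp}(\alpha_s)\ln\frac{\zeta}{\mu^2}.
\tag{2.9}
$$

By Eq. (2.8), the collinear factors in Eq. (2.6) depend on the regulators as $e^{-K(b)y_++K(b')y_-}$. The cross section does not depend on them, so

$$
\frac{\partial\ln S(\boldsymbol b,\boldsymbol b')}{\partial y_+}=K(b),\qquad
\frac{\partial\ln S(\boldsymbol b,\boldsymbol b')}{\partial y_-}=-K(b').
$$

Now boost the states $X$ in Eq. (2.7) by a rapidity $Y$ along $z$. The vacuum, the lightlike Wilson lines and all transverse momenta are unchanged. Every $\boldsymbol\vartheta_i$ is multiplied by $e^Y$, also for massive particles. Hence $S$ is invariant under a common shift of $y_+$, $y_-$ and $y_R$. Together with the two derivatives, this gives

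$$
\ln S(\boldsymbol b,\boldsymbol b')=K(b)(y_+-y_R)+K(b')(y_R-y_-)+s(\boldsymbol b,\boldsymbol b'),
\tag{2.10}
$$

where $s(\boldsymbol b,\boldsymbol b')$ is independent of $R$.

We insert Eq. (2.10) into Eq. (2.6) and use Eq. (2.8) with $y_n=y_R$. The result is Eq. (1.1), with

$$
\ln\Omega(\boldsymbol b,\boldsymbol b')=s(\boldsymbol b,\boldsymbol b')-\tfrac12s(\boldsymbol b,\boldsymbol b)-\tfrac12s(\boldsymbol b',\boldsymbol b').
\tag{2.11}
$$

The factor $\Omega$ has four properties.

1. It does not depend on $R$. As a vacuum matrix element, it also does not depend on $Q$, $x$, $z$, flavor or spin.
2. It does not depend on $\mu$. The two rapidity scales in Eq. (1.1) multiply to $Q^4$, and the $\mu$ anomalous dimension in Eq. (2.9) is independent of $b$. The $\mu$ dependence of $H\tilde\Phi\tilde\Delta$ therefore cancels as it does in SIDIS.
3. It satisfies $\Omega(\boldsymbol b,\boldsymbol b)=1$.
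4. By rotation and reflection symmetry it depends only on $b$, $b'$ and $\theta=\phi_{b'}-\phi_b$, and it is even in $\theta$. It is real, since a rotation by $\pi$ conjugates Eq. (2.7).

We can thus write

$$
\Omega=\sum_{n=-\infty}^{\infty}\Omega_n(b,b')\,e^{in\theta},\qquad \Omega_{-n}=\Omega_n .
\tag{2.12}
$$

### 2.2 Phenomenology: structure functions and the Collins-Soper kernel

**Structure functions.** Select the terms of $\mathcal B$ that depend on the proton and hadron spin azimuths as $e^{-im_0\phi_S-im_0'\phi_{S_h}}$, with $m_0,m_0'\in\{0,\pm1\}$. Let $\kappa\in\{0,\pm1\}$ be the difference of the quark helicity between the amplitude and its conjugate.

The hard vertex conserves helicity, so $\kappa$ is the same in both correlators. The quark leaves one correlator along $+z$ and enters the other along $-z$. Rotational covariance therefore makes each term proportional to

$$
G(b,b')\,e^{im\phi_b+im'\phi_{b'}},\qquad m=m_0+\kappa,\quad m'=m_0'+\kappa .
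$$

After multiplication by Eq. (2.12), its Fourier transform is

$$
i^{m+m'}\sum_n e^{i(m+n)\phi_q+i(m'-n)\phi_h}
\int\frac{b\,db}{2\pi}\frac{b'db'}{2\pi}\,J_{m+n}(q_Tb)\,J_{m'-n}\Big(\frac{j_\perp b'}{z}\Big)\,G\,\Omega_n .
\tag{2.13}
$$

The sum of the two harmonic indices is $m_0+m_0'+2\kappa$ for every $n$. Soft radiation therefore never mixes different values of $\kappa$, and a modulation present at Born level receives only the $n=0$ term. The terms with $n\neq0$ are new modulations.

The 32 structure functions correspond to the 16 chiral-even and 16 chiral-odd pairs of a TMDPDF $f$ and a TMDFF $D$. To all orders, each equals its parton-model prefactor times

$$
\begin{aligned}
\mathcal C[f,D]={}&H\sum_qe_q^2\,M^m(zM_h)^{m'}\int\frac{b^{m+1}db}{2\pi\,m!}\int\frac{b'^{\,m'+1}db'}{2\pi\,m'!}\,
J_m(q_Tb)\,J_{m'}\Big(\frac{j_\perp b'}{z}\Big)\\
&\times\tilde f^{(m)}_q\Big(x,b;\mu,\frac{4Q^2}{R^2}\Big)\,\tilde D^{(m')}_q\Big(z,b';\mu,\frac{Q^2R^2}{4}\Big)\,\Omega_0(b,b').
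\end{aligned}
\tag{2.14}
$$

Here $M$ and $M_h$ are the proton and hadron masses, and $m,m'$ now denote the ranks in Table 1. The $b$-space moments are normalized as in [7], so that for $\Omega_0=1$ each flavor contributes $He_q^2(q_T/M)^mf\,(j_\perp/zM_h)^{m'}D$.

| Rank | Chiral-even $f$ | Chiral-even $D$ | Chiral-odd $f$ | Chiral-odd $D$ |
|---|---|---|---|---|
| 0 | $f_1,\ g_{1L}$ | $D_1,\ G_{1L}$ | $h_1$ | $H_1$ |
| 1 | $f_{1T}^\perp,\ g_{1T}$ | $D_{1T}^\perp,\ G_{1T}$ | $h_1^\perp,\ h_{1L}^\perp$ | $H_1^\perp,\ H_{1L}^\perp$ |
| 2 | | | $h_{1T}^\perp$ | $H_{1T}^\perp$ |

*Table 1. Ranks of the leading-twist TMDs.*

For example, the Boer-Mulders term $h_1^\perp H_1^\perp$ has the modulation $\cos(\phi_q+\phi_h)$. The jet-frame angle of [7] is $\hat\phi_h=\pi-\phi_h$, so up to a sign this is their $\cos(\phi_q-\hat\phi_h)$. The term $f_1D_1$ generates only $\cos n(\phi_q-\phi_h)$ and cannot contaminate it at leading power.

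**Ratios free of $\Omega$.** At fixed $\boldsymbol b$ and $\boldsymbol b'$, the factors $H$ and $\Omega$ and the evolution in Eq. (2.9) are common to all spin structures. They cancel in ratios, as the soft factor does in Bessel-weighted SIDIS asymmetries [26]. Dividing any spin structure by the unpolarized $\kappa=0$ term measures

$$
\frac{\sum_qe_q^2\,\tilde f_q^{(m)}(x,b)\,\tilde D_q^{(m')}(z,b')}{\sum_qe_q^2\,\tilde f_{1,q}(x,b)\,\tilde D_{1,q}(z,b')}.
\tag{2.15}
$$

This ratio is independent of $Q$ and $R$, and $b$ and $b'$ can be varied separately. In this form, the separation of TMDPDFs from TMDFFs proposed in [7] holds to all orders.

**Radius dependence.** Eqs. (1.1) and (2.9) give, for any polarization and hadron species,

$$
\frac{\tilde\sigma(\boldsymbol b,\boldsymbol b';R_1)}{\tilde\sigma(\boldsymbol b,\boldsymbol b';R_2)}
=\Big(\frac{R_1}{R_2}\Big)^{K(b')-K(b)} .
\tag{2.16}
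$$

The exponent is independent of $\mu$. Choosing $b'$ perturbative and $b$ large determines the nonperturbative kernel. The cross-section ratio method of [27] compares different values of $Q$. Eq. (2.16) needs one event sample at one $Q$, clustered twice, and no model of the TMDs.

## 3 Soft correlation across the jet boundary

### 3.1 Theoretical framework

Since $\Omega$ is independent of $R$, we set $y_R=0$ and $y_-=-y_+$. Then

$$
\ln\Omega=\ln S(\boldsymbol b,\boldsymbol b')-\tfrac12\ln S(\boldsymbol b,\boldsymbol b)-\tfrac12\ln S(\boldsymbol b',\boldsymbol b').
$$

The measurement and the regulator are products over particles, so only correlated emissions enter $\ln S$ [28]. Through two loops, the squared amplitudes are the same as for two outgoing Wilson lines [29] and are symmetric under reversal of rapidities.

Any contribution with all real partons on one side of the boundary therefore cancels in $\ln\Omega$. This removes the one-loop term, the real-virtual term and the same-side double emissions. What remains has parton 1 outside the jet and parton 2 inside:

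$$
\ln\Omega=-\frac{g^4C_F}{2}\int_{y_1>0>y_2}[dk_1][dk_2]\,\frac{W}{k_1^2k_2^2}
\big(e^{i\boldsymbol b\cdot\boldsymbol k_1}-e^{i\boldsymbol b'\cdot\boldsymbol k_1}\big)\big(e^{i\boldsymbol b\cdot\boldsymbol k_2}-e^{i\boldsymbol b'\cdot\boldsymbol k_2}\big).
\tag{3.1}
$$

Here $\boldsymbol k_i$ are the transverse momenta and $[dk_i]=d^2\boldsymbol k_i\,dy_i/(16\pi^3)$.

We use the variables $\eta=y_1-y_2$, $L=\ln(k_1/k_2)$ and $\phi=\phi_1-\phi_2$, with the abbreviations

$$
c=\cosh\eta,\quad s=\sinh\eta,\quad u=\cos\phi,\quad v=\cosh L,\quad D=c-u,\quad E=c+v .
$$

Every two-loop quantity $X$ is decomposed as

$$
X=C_AX^A-2\beta_0X^B+2(C_A-2T_Rn_f)X^C,\qquad \beta_0=\tfrac{11}3C_A-\tfrac43T_Rn_f .
\tag{3.2}
$$

The double-soft amplitudes of Catani and Grazzini [30] give (appendix A)

$$
W^A=\frac{8u}{D}+\frac{4(1-uc)}{DE},\qquad W^B=\frac1{DE},\qquad W^C=\frac{s^2}{D^2E^2}-\frac1{3DE}.
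\tag{3.3}
$$

At fixed $\eta$, the remaining rapidity integral gives a factor $\eta$. We therefore define

$$
\rho(L,\phi)=\int_0^\infty d\eta\,\eta\,W .
$$

This factor makes the collinear singularity $1/(\eta^2+\phi^2)$ integrable. The function $W$ falls as $e^{-\eta}$, and each bracket in Eq. (3.1) vanishes when its parton becomes soft. We can thus remove the regulators and work in four dimensions. Appendix A gives

$$
\begin{aligned}
\rho^A&=8uI_D+4\,\frac{(1-u^2)I_D-(1+uv)I_E}{u+v},\qquad \rho^B=\frac{I_D-I_E}{u+v},\\
\rho^C&=\frac{uI_D-vI_E-\ln[4(1-u)(1+v)]}{(u+v)^2}+2\,\frac{(1-u^2)I_D+(v^2-1)I_E}{(u+v)^3}-\frac{\rho^B}{3},
\end{aligned}
\tag{3.4}
$$

where, with ${\rm Cl}_2(\phi)=\sum_{n\ge1}\sin(n\phi)/n^2$,

$$
I_D=\frac{2\,{\rm Cl}_2(\phi)}{\sin\phi},\qquad I_E=\frac{{\rm Li}_2(-e^{-L})-{\rm Li}_2(-e^{L})}{\sinh L}.
\tag{3.5}
$$

Next set $\lambda=\ln(b'/b)$, $w=e^{\lambda+i\theta}$ and $\xi=e^{L+i\phi}$. Averaging over a common rotation of the two partons turns $e^{i\boldsymbol b\cdot\boldsymbol k_1+i\boldsymbol b'\cdot\boldsymbol k_2}$ into $J_0(k_2b|\xi+\bar w|)$, and similarly for the other three terms. The overall scale is integrated with

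$$
\int_0^\infty\frac{dk}{k}\,[J_0(ka)-J_0(ka')]=\ln\frac{a'}a .
$$

Because $\rho$ is even in $\phi$, we may replace $\bar w$ by $w$. We obtain

$$
\Omega=1+\Big(\frac{\alpha_s}{2\pi}\Big)^2C_F\,\omega(\lambda,\theta)+\mathcal O(\alpha_s^3),
$$

$$
\omega=-\frac1{4\pi}\int_{-\infty}^\infty dL\int_0^{2\pi}d\phi\;\rho(L,\phi)\,\ln\frac{|\xi+w|\,|1+w\xi|}{|w|\,|1+\xi|^2}.
\tag{3.6}
$$

The logarithm falls as $e^{-|L|}$ and the integrand has only logarithmic singularities, so the integral converges.

The harmonics $\omega=\sum_n\omega_ne^{in\theta}$ follow from

$$
\ln|\xi+w|=\max(L,\lambda)-\sum_{n\ge1}\frac{(-1)^n}{n}\,e^{-n|L-\lambda|}\cos n(\phi-\theta).
$$

Let $\langle\cdot\rangle$ denote the average over $\phi$, and let $\rho_n=\langle\rho\cos n\phi\rangle$. For $n\ge1$,

$$
\omega_n(\lambda)=\frac{(-1)^n}{2n}\int_{-\infty}^\infty dL\,e^{-n|\lambda-L|}\rho_n(L).
\tag{3.7}
$$

The average $\omega_0$ is even in $\lambda$ and satisfies

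$$
\omega_0''=-\rho_0,\qquad \omega_0'(0)=0,\qquad
\omega_0(0)=2\int_0^\infty dL\,\big\langle\rho\,\ln|1+e^{-L+i\phi}|\big\rangle .
\tag{3.8}
$$

Appendix B solves these equations. For $\lambda\ge0$ and $r=e^{-\lambda}$,

$$
\begin{aligned}
\omega_0^A={}&-\frac{\pi^2}{3}\lambda^2-2\zeta_3\lambda+\frac{13\pi^4}{60}+\Big(\lambda^2+\frac{\pi^2}{3}\Big){\rm Li}_2(r^2)+2\lambda\,{\rm Li}_3(r^2)\\
&+\frac32{\rm Li}_4(r^2)+8\,{\rm Li}_4(-r)-16\,\Sigma(r),\\[4pt]
\omega_0^B={}&-\frac{\pi^2}{6}\lambda+\frac{\pi^2}{3}-\frac{\zeta_3}{4}-\frac{\pi^2}{2}\ln(1+r)-\frac{\lambda^2}{2}\ln(1-r^2)+\lambda\,{\rm Li}_2(r^2)+\frac34{\rm Li}_3(r^2),\\[4pt]
\omega_0^C={}&-\frac{\lambda}{6}\coth\lambda+\frac5{18}-\frac{\pi^2}{54}+\frac{\pi^2}{24\cosh^2(\lambda/2)}-\frac{\lambda^2}{6\sinh^2\lambda}.
\end{aligned}
\tag{3.9}
$$

Here $\Sigma$ is the weight-four multiple polylogarithm

$$
\Sigma(r)=\sum_{n,k\ge1}\frac{(-1)^{k-1}\,r^{2n+k}}{k^2(2n+k)^2}.
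$$

Eq. (3.9) is the complete two-loop soft correction to the 32 structure functions in Eq. (2.14).

**An independent check.** For large $|\lambda|$, Eq. (3.9) gives

$$
\omega_0\to-\frac{\pi^2}{3}C_A\lambda^2+\Big[C_A\frac{11\pi^2-3-18\zeta_3}{9}+T_Rn_f\frac{6-4\pi^2}{9}\Big]|\lambda|+{\rm const}.
\tag{3.10}
$$

The coefficients of $\lambda^2$ and $|\lambda|$ are fixed by $W|_{L=\infty}$ and by $\int dL\,(W-W|_{L=\infty})$. Measuring hemisphere masses instead of transverse momenta shifts $L$ by $|y_2|-|y_1|$, which changes neither quantity. The three coefficients must therefore equal those of the hemisphere-mass soft function. They agree with the double logarithm of [8] and the single logarithms of [21, 31].

### 3.2 Phenomenology: N$^3$LL accuracy and the size of the correlation

Since $\Omega$ is independent of $Q$ and $R$, it contains no logarithm of $Qb$ or of $R$ at any order. In Eq. (1.1) with $\mu\sim Q$, all such logarithms are resummed by Eq. (2.9). For $b\sim b'$ the factor $\Omega$ is a fixed-order boundary term, with $\alpha_s$ evaluated near $1/\sqrt{bb'}$.

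N$^3$LL accuracy requires the boundary terms at two loops, $K$ and $\gamma_F$ at three loops, and $\Gamma_{\rm cusp}$ at four loops. Apart from $\Omega$, these are the known SIDIS ingredients [13, 32–34]. Eq. (3.6) therefore completes the unpolarized cross section at N$^3$LL. Each polarized structure function reaches the accuracy of its SIDIS counterpart, up to N$^3$LL.

The new term is sizable. At $b=b'$,

$$
\omega_0(0)=\frac{8\pi^4}{45}C_A-\beta_0\Big(\frac{2\pi^2}{3}-\pi^2\ln2+\zeta_3\Big)+(C_A-2T_Rn_f)\Big(\frac{5\pi^2}{108}-\frac19\Big).
\tag{3.11}
$$

This equals $43.8$ for $n_f=4$. It gives $\Omega_0(b,b)-1\approx6\%$ for $\alpha_s=0.2$ and $13\%$ for $\alpha_s=0.3$. Because $\Omega$ is independent of $R$, this violation of the product form persists for narrow jets.

The correlation also has a closed form in momentum space. For perturbative, nonzero $q_T$ and $j_\perp$, it adds to Eq. (2.4) the term

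$$
\sigma_0\sum_qe_q^2\,f_{1,q}(x)D_{1,q}(z)\,\frac{\alpha_s^2C_F}{16\pi^4\,q_T^2\,j_\perp^2}\;
\rho\Big(\ln\frac{zq_T}{j_\perp},\,\phi_q-\phi_h\Big).
\tag{3.12}
$$

The only other $f_1D_1$ term of this order is the product of two isotropic one-loop tails. Eq. (3.12) thus gives the full dependence of the $f_1D_1$ contribution on $\phi_q-\phi_h$ at order $\alpha_s^2$.

## 4 Hadron inside a laboratory-frame jet

### 4.1 Theoretical framework

We now take the observables of [7]. The jet is an ordinary anti-$k_T$ jet with radius $R$, transverse momentum $p_T$ and rapidity $y_J$, lying in the $xz$-plane. A soft particle with transverse momentum $k_T$, rapidity $y_J+\eta$ and azimuth $\phi$ is in the jet if $\eta^2+\phi^2<R^2$.

Outside the jet, the particle contributes $k_T(\cos\phi,\sin\phi)$ to $\boldsymbol\ell_{\rm out}$. Inside, projection onto the plane normal to the jet gives the contribution

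$$
k_T\big(-\sinh\eta-\tanh y_J\,(\cosh\eta-\cos\phi),\ \sin\phi\big)
\tag{4.1}
$$

to $\boldsymbol\ell_{\rm in}$. Eq. (2.6) holds with these replacements. The soft function is still spin independent and cancels in ratios at fixed $\boldsymbol b$ and $\boldsymbol b'$. It now depends on their two azimuths separately.

Suppose only the components of $\boldsymbol q_T$ and $\boldsymbol j_\perp$ normal to the scattering plane are measured. Then $\boldsymbol b$ and $\boldsymbol b'$ lie along the $y$-axis, and the measurement coincides with that of section 2. Only the jet boundary differs.

In complex notation, the soft particle has Breit-frame transverse momentum $k_T(e^{i\phi}-e^{-\eta})$ and momentum fraction $k_Te^{-\eta}/p_T$. Hence

$$
\vartheta=\frac{2p_T}{Q}\big(e^{\eta+i\phi}-1\big),
$$

and the boundary is

$$
\ln|\vartheta|=\ln\frac{2p_TR}{Q}+\frac R2\cos(\arg\vartheta)+\mathcal O(R^2).
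\tag{4.2}
$$

The term linear in $R$ is odd under $x\to-x$ in the Breit frame. This reflection leaves the Wilson lines, $\boldsymbol b$ and $\boldsymbol b'$ unchanged, so the term does not contribute at first order.

For narrow jets, Eq. (1.1) therefore describes the out-of-plane distribution with the same $\Omega$, at $\theta=0$ or $\pi$, and with no correction linear in $R$. The rapidity scales are $Q^4/(p_TR)^2$ for the TMDPDF and $(p_TR)^2$ for the TMDFF. The latter agrees with the one-loop result of [7]. The accuracy found in section 3.2 carries over to this observable.

### 4.2 Phenomenology: a soft background to the Boer-Mulders asymmetry

When both components are measured, the selection rule of section 2.2 fails. At one loop,

$$
\ln S=\frac{\alpha_sC_F}{2\pi^2}\int\frac{dk_T}{k_T}\,d\eta\,d\phi\;\mathcal E\,\big(e^{i\boldsymbol b\cdot\boldsymbol\ell_{\rm out}+i\boldsymbol b'\cdot\boldsymbol\ell_{\rm in}}-1\big),\qquad
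\mathcal E=\frac{e^\eta}{\cosh\eta-\cos\phi}.
$$

Since $\int_0^\infty J_1(k)\,dk/k=1$, its first harmonics are

$$
\frac{i\alpha_sC_F}{\pi^2}\Big[\cos\phi_b\int_{\rm out}d\eta\,d\phi\,\mathcal E\cos\phi+\cos\hat\phi_{b'}\int_{\rm in}d\eta\,d\phi\,\mathcal E\cos\psi\Big].
\tag{4.3}
$$

Here $\psi$ and $\hat\phi_{b'}$ are the jet-frame azimuths of the vector (4.1) and of $\boldsymbol b'$.

The first integral is $2\pi c_1$, with $c_1=\ln(1/R^2)+4\ln2-2$ at small $R$ [9]. For the second, set $(\eta,\phi)=\varrho(-\cos\chi,\sin\chi)$ and expand:

$$
\mathcal E=\frac{2}{\varrho^2}(1-\varrho\cos\chi+\dots),\qquad
\cos\psi=\cos\chi-\frac\varrho2\tanh y_J\sin^2\chi+\dots
$$

Integrating over $\chi$ and then over $\varrho<R$ gives $-\pi R(2+\tanh y_J)$ at leading order in $R$.

The $C_F^2$ part of the two-loop soft function is half the square of the one-loop term. It therefore contains

$$
\Big(\frac{\alpha_sC_F}{\pi}\Big)^2c_1R\,(2+\tanh y_J)\Big[\cos(\phi_b-\hat\phi_{b'})+\cos(\phi_b+\hat\phi_{b'})\Big].
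\tag{4.4}
$$

This multiplies $\tilde f_1\tilde D_1$ and produces a leading-power $\cos(\phi_q-\hat\phi_h)$ modulation without any Boer-Mulders or Collins function. We have not computed the $C_FC_A$ and $C_Fn_f$ contributions to it.

For $\alpha_s=0.3$, $R=0.6$ and $y_J=0$, the coefficient in Eq. (4.4) is about $0.035$. This is an impact-parameter coefficient and not a predicted asymmetry. It indicates that the background must be accounted for before interpreting the 1–3% signal estimated in [7]. With the observables of section 2 the background vanishes to all orders.

## 5 Conclusion

We have extended the description of hadrons in jets in polarized DIS from NLL to N$^3$LL, with exact dependence on the jet radius. For Breit-frame jets, the radius enters only through the rapidity scales of two standard TMDs. The remaining soft factor is universal, and we computed it at two loops. The factorization gives a selection rule protecting all 32 modulations, ratios that separate TMDPDFs from TMDFFs to all orders, and a measurement of the Collins-Soper kernel at a single $Q$.

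These results rest on the standard leading-power factorization of the DIS current and hold in the region (2.5). If $b$ and $b'$ are very different, the logarithms in Eq. (3.10) need a separate resummation. At large impact parameters $\Omega$ is a new nonperturbative function, although it cancels in Eqs. (2.15) and (2.16). For laboratory-frame jets, the N$^3$LL result is restricted to small $R$ and out-of-plane momenta. A numerical study for EIC kinematics is left for future work.

## A Double-soft emission and the rapidity integral

In the notation of [30], with Wilson lines labeled $+$ and $-$, the correlated squared amplitude for two gluons is

$$
g^4C_FC_A(2\mathcal S_{+-}-\mathcal S_{++}-\mathcal S_{--}).
$$

For a quark pair it is

$$
g^4C_FT_Rn_f(\mathcal I_{++}+\mathcal I_{--}-2\mathcal I_{+-}).
$$

In four dimensions and in the variables of section 3,

$$
\begin{aligned}
k_1^2k_2^2\,\mathcal S_{+-}&=\frac{c}{D^2E}-4+\frac{2c}{E}+\frac{4c}{D}-\frac{2(1+c^2)}{DE},\qquad
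k_1^2k_2^2\,\mathcal I_{+-}=\frac{u}{D^2E},\\
k_1^2k_2^2\,(\mathcal S_{++}+\mathcal S_{--})&=k_1^2k_2^2\,(\mathcal I_{++}+\mathcal I_{--})=\frac{2(1+vc)}{D^2E^2}.
\end{aligned}
$$

The region $y_1>0>y_2$ counts the two gluons once. The quark term is doubled, since either the quark or the antiquark can lie outside the jet. The sum is

$$
W=C_A\Big[\frac{8u}{D}-\frac{4(1+uc)}{DE}+\frac{2s^2}{D^2E^2}\Big]+4T_Rn_f\Big[\frac1{DE}-\frac{s^2}{D^2E^2}\Big],
$$

which is Eq. (3.3).

From $1/D=(2/\sin\phi)\sum_{n\ge1}e^{-n\eta}\sin n\phi$ we get $\int_0^\infty\eta\,d\eta/D=I_D$. Continuing $u\to-v$ gives $\int_0^\infty\eta\,d\eta/E=I_E$. The partial fractions we need are

$$
\frac{u+v}{DE}=\frac1D-\frac1E,\qquad \frac{(u+v)(1-uc)}{DE}=\frac{1-u^2}{D}-\frac{1+uv}{E},
$$

$$
\frac{(u+v)^2s^2}{D^2E^2}=-\partial_\eta\Big(\frac sD+\frac sE-2\Big)+\frac uD-\frac vE+\frac{2}{u+v}\Big[\frac{1-u^2}{D}+\frac{v^2-1}{E}\Big].
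$$

Multiplied by $\eta$, the total derivative integrates to

$$
\big[\ln(DE)-2\eta\big]_0^\infty=-\ln[4(1-u)(1+v)].
$$

This proves Eq. (3.4).

## B The azimuthal average at two loops

We write $t=e^{-\eta}$, $T=\coth\eta$, $\tau=T-1$, $l=\ln(1+t)$ and $\bar l=\ln(1-t^2)$. Unmarked integrals run over $0<\eta<\infty$. We use

$$
\int\eta^2\tau^2=\frac{\pi^2}6-\zeta_3,\quad
\int\eta\tau l=\frac{\pi^2}{4}\ln2-\frac98\zeta_3,\quad
\int\eta\tau\bar l=-\frac{\zeta_3}2,\quad
\int l\bar l=-\frac38\zeta_3 .
\tag{B.1}
$$

### B.1 Dependence on $\lambda$

From $\langle1/D\rangle=1/s$ and $\langle1/D^2\rangle=c/s^3$,

$$
\langle W^A\rangle=8\tau+\frac{4(c-s)}{E},\qquad \langle W^B\rangle=\frac1{sE},\qquad \langle W^C\rangle=\frac{c}{sE^2}-\frac1{3sE}.
$$

We use the identity $(v^2-1)/(sE)=(v-c)/s+s/E$ together with

$$
\int\frac\eta s=\frac{\pi^2}{4},\qquad\int\eta\tau=\frac{\pi^2}{12},\qquad\int\eta\Big(1-\frac sE\Big)=\frac{\pi^2}{6}+\frac{L^2}{2}.
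$$

The results are

$$
\begin{aligned}
\rho_0^A&=\frac{4\pi^2}{3}+2L^2-4vI_E,\qquad
\rho_0^B=\frac{\pi^2}{8\cosh^2(L/2)}-\frac{L^2}{2\sinh^2L},\\
\rho_0^C&=\partial_v(v\rho_0^B)-\frac{\rho_0^B}{3}=\partial_L^2\Big(\frac L6\coth L-\frac{\rho_0^B}{3}\Big).
\end{aligned}
\tag{B.2}
$$

Differentiating Eq. (3.9) twice gives $-\rho_0(\lambda)$. For the $A$ term this uses

$$
I_E\sinh L=\frac{\pi^2}{6}+\frac{L^2}{2}+2\,{\rm Li}_2(-e^{-L}).
$$

The slopes at $\lambda=0$ vanish. The function $\omega_0^C$ is even, the slope of $\omega_0^B$ is $-\pi^2/6+\pi^2/4-\pi^2/12=0$, and that of $\omega_0^A$ is $3\zeta_3+8\int l\bar l=0$. It remains to determine the values at $\lambda=0$.

### B.2 The constants

Let $r=e^{-L}$ and $\Lambda=\ln|1+re^{i\phi}|$. Then $\langle\Lambda\rangle=0$ and $\langle\Lambda/D\rangle=\ln(1+rt)/s$. Define

$$
N(\eta_1,\eta_2)=\sinh\eta_2\int_0^\infty dL\,\frac{\ln(1+rt_1)}{\cosh\eta_2+v}
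=\int_0^1dr\,\ln(1+rt_1)\,\partial_r\ln\frac{r+t_2}{1+rt_2},
$$

and let $N(\eta)=N(\eta,\eta)$. The derivatives reduce to rational integrals, after one integration by parts in the case of $\partial_{\eta_2}$. With $g=\eta\tau$, on the diagonal they give

$$
N'=g-l,\qquad \partial_{\eta_1}\partial_{\eta_2}N=\frac{g'}4,\qquad N(0)=N(\infty)=0.
$$

We insert Eq. (3.3) into Eq. (3.8) and use $s^2/(DE)^2=(\partial_\eta D^{-1})(\partial_\eta E^{-1})$. This yields

$$
\begin{aligned}
\tfrac12\omega_0^A(0)&=-\int\eta\,\big[8T\,{\rm Li}_2(-t)+4N\big],\qquad
\tfrac12\omega_0^B(0)=\int\frac{\eta N}{s^2},\\
\tfrac12\omega_0^C(0)&=\int\frac{\eta}{s^2}\Big[\frac{g'}{4}-TN'+\Big(T^2-\frac13\Big)N\Big].
\end{aligned}
\tag{B.3}
$$

**Term $A$.** Separating odd and even $k$ gives

$$
\Sigma(1)=\frac12\Big(\frac{\pi^4}{64}-\frac{\pi^4}{96}\Big)-\frac12\Big(\frac{\pi^4}{576}-\frac{\pi^4}{1440}\Big)=\frac{\pi^4}{480}.
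$$

Expanding the integrands in $t$, we find

$$
-\int\eta T\,{\rm Li}_2(-t)=\frac{7\pi^4}{720}+2\Sigma(1)=\frac{\pi^4}{72},\qquad
\int\eta N=-\frac12\int\eta^2N'=\frac{\pi^4}{180}.
$$

Hence $\omega_0^A(0)=8\pi^4/45$.

**Term $B$.** Since $\eta/s^2=-(g-\bar l)'$, the integral equals $\int(g-\bar l)(g-l)$. Eq. (B.1) then gives

$$
\omega_0^B(0)=\frac{\pi^2}{3}-\frac{\pi^2}{2}\ln2+\frac{\zeta_3}{2}.
$$

**Term $C$.** We cut the convergent integral at $\eta=\epsilon$ and integrate by parts twice, using

$$
\frac{\eta}{s^2}\Big(T^2-\frac13\Big)=-\Big(\frac{2\eta T+1}{6s^2}\Big)',\qquad
\frac{1-4\eta T}{6s^2}=\Big(\frac{\eta}{3s^2}+\frac\tau6\Big)' .
$$

The boundary terms follow from $N=(1-\ln2)\eta-\eta^2/4+\dots$. With $g'=\tau-\eta/s^2$, we obtain

$$
\tfrac12\omega_0^C(0)=\frac7{24}-\frac{\ln2}{6}+\lim_{\epsilon\to0}\int_\epsilon^\infty d\eta\,
\Big[\frac1{12}\Big(\frac{\eta^2}{s^4}+\frac{\eta\tau}{s^2}-2\tau^2\Big)+\frac{\eta l'}{3s^2}+\frac{\tau l'}{6}\Big].
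$$

Up to terms that vanish with $\epsilon$, the five integrals are

$$
\int_\epsilon\frac{\eta^2}{s^4}=\frac1\epsilon-\frac13-\frac{\pi^2}{9},\qquad
\int_\epsilon\frac{\eta\tau}{s^2}=\frac1\epsilon-\frac32+\ln(2\epsilon),\qquad
\int_\epsilon\tau^2=\frac1\epsilon-1+2\ln(2\epsilon),
$$

$$
\int_\epsilon\frac{\eta l'}{s^2}=\frac{\ln(2\epsilon)}{2}-\frac34+\frac{\pi^2}{16},\qquad
\int_\epsilon\tau l'=\frac{\ln(2\epsilon)}{2}-\frac12+\ln2 .
$$

The divergences cancel, leaving $\omega_0^C(0)=5\pi^2/216-1/18$.

The three constants equal the values of Eq. (3.9) at $\lambda=0$, which completes its derivation.
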